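\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Lusin Approximation for Horizontal Curves]{A Short Proof of Lusin Approximation for Horizontal Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Speight's theorem that an absolutely continuous horizontal curve in the Heisenberg group agrees with a $C^1$ horizontal curve, in position and velocity, off a set of arbitrarily small measure. The height is corrected by adding rotated and rescaled copies of one loop or its mirror image. We also give a one-line formula for a curve showing that the corresponding statement fails in the Engel group.
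\end{abstract}
\maketitle

\section{Introduction}

An absolutely continuous curve in Euclidean space can be made $C^1$ by changing it on a set of small measure. In a Carnot group the natural curves are the horizontal ones, whose velocity is confined to a distinguished family of directions, and one would like the modified curve to be horizontal as well. Speight \cite{Spe16} proved that this can be arranged in the Heisenberg groups (Theorem \ref{heisenberg}) but not in the Engel group (Theorem \ref{engel}). This article gives simpler proofs of both theorems, exactly as stated in \cite{Spe16}.

In the Heisenberg group, the height of a horizontal curve is determined by the signed area swept out by its projection. The difficulty is to fill each gap of a large compact set with an arc having the right endpoints, end velocities and area, while keeping the velocity nearly constant. In \cite{Spe16} such arcs are assembled from cubics, circles and trigonometric bumps, with separate constructions for slow and fast curves, and the glued curve is then shown to be $C^1$. Le Donne and Speight \cite{LS16} carried this method to all groups of step 2. Zimmerman \cite{Zim18} deduced Theorem \ref{heisenberg} from a Whitney extension theorem, which rests on another planar interpolation lemma. Juillet and Sigalotti \cite{JS17} obtained it from a more general extension theorem together with openness results from control theory. The closest argument to ours is that of Pinamonti, Speight and Zimmerman \cite{PSZ19} for $C^m$ extension. They take a Euclidean extension and then perturb it in each gap to repair the area, choosing the perturbation according to the speed of the curve.

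We keep this order of operations, and we choose the compact set essentially as in \cite{Spe16}. The simplification is in the repair. Adding a loop $g$ pointwise to a curve changes the swept area by the area of $g$ plus a cross term which is linear in $g$. Rotating $g$ preserves its area, and a half turn reverses the sign of the cross term. Hence some rotation makes the cross term vanish. Any area error $d$ on an interval $I$ can therefore be removed by changing the velocity by at most $C\sqrt{|d|}/|I|$, whatever the curve may be (Lemma \ref{loop}). No distinction between speeds, matching of boundary data or group translation is needed. The new curve is $C^1$ because it is the sum of a series converging in $C^1$.

Several related ideas are already known. Adjusting height by small loops is standard in contact topology \cite[Section 3.3]{Gei08}. The sufficiency of a square root bound is used in \cite{Zim18}. Working with the quadratic term on the kernel of the linear term is the basis of second order openness arguments in control theory \cite[Chapter 20]{AS04}, and is used to restore areas in \cite[Lemma 3.4]{Bes26}.

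For the Engel group we use the obstruction found in \cite{Spe16}: along a horizontal curve, the fourth coordinate cannot decrease while the second increases. The example in \cite{Spe16} is pieced together from infinitely many curves supplied by the Ball-Box Theorem. We replace it by the explicit formula \eqref{example}.

We finish the introduction with notation and the results we quote. Absolute continuity, Lipschitz continuity and $C^1$ regularity of curves are meant in the Euclidean sense. We write $|E|$ for the Lebesgue measure of $E\subset\mathbb{R}$ and $\|\cdot\|_\infty$ for the supremum norm. Beyond calculus for absolutely continuous functions, we use only the following textbook facts \cite{Fol99}.

\begin{theorem}\label{classical}
Let $\varepsilon>0$.
\begin{enumerate}
\item \textup{(Lusin)} A measurable map $[0,1]\to\mathbb{R}^m$ agrees with some continuous map $[0,1]\to\mathbb{R}^m$ off a set of measure less than $\varepsilon$.
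\item \textup{(Lebesgue)} If $f\in L^1(\mathbb{R})$, then $r^{-1}\int_t^{t+r}f\to f(t)$ as $r\downarrow0$ for almost every $t$.
\item \textup{(Egorov)} If measurable functions $f_k$ tend to $0$ almost everywhere on a measurable set $E\subset[0,1]$, then they do so uniformly on some compact set $K\subset E$ with $|E\setminus K|<\varepsilon$.
\end{enumerate}
\end{theorem}

\section{Approximation in the Heisenberg Group}

We work in the coordinates of \cite{Spe16}, writing $z=x+iy\in\mathbb{C}^n$ for $(x,y)\in\mathbb{R}^{2n}$. Let
\[\omega(z,w)=2\im\sum_{k=1}^n z_k\overline{w_k}.\]
This form is real bilinear and antisymmetric, and $|\omega(z,w)|\leq2|z||w|$.

\begin{definition}
The Heisenberg group $\mathbb{H}^n$ is $\mathbb{C}^n\times\mathbb{R}$ with the product $(z,h)\cdot(w,l)=(z+w,h+l+\omega(z,w))$. An absolutely continuous curve in $\mathbb{H}^n$ is \emph{horizontal} if its velocity lies almost everywhere in the span of the vector fields
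\[X_k=\partial_{x_k}+2y_k\partial_h,\qquad Y_k=\partial_{y_k}-2x_k\partial_h,\qquad 1\leq k\leq n.\]
\end{definition}

\begin{theorem}[{\cite[Theorem 2.2]{Spe16}}]\label{heisenberg}
For every absolutely continuous horizontal curve $\gamma\colon[0,1]\to\mathbb{H}^n$ and every $\varepsilon>0$, there is a $C^1$ horizontal curve $\Gamma\colon[0,1]\to\mathbb{H}^n$ with
\[|\{t\in[0,1]:\Gamma(t)\neq\gamma(t)\mbox{ or }\Gamma'(t)\neq\gamma'(t)\}|<\varepsilon.\]
\end{theorem}

At the point $(z,h)$, the span of the fields $X_k,Y_k$ consists of the vectors $(w,\omega(z,w))$ with $w\in\mathbb{C}^n$. Thus an absolutely continuous curve $(z,h)$ is horizontal exactly when $h'=\omega(z,z')$ almost everywhere. The height it gains over an interval $I$ is then
\[A_I(z):=\int_I\omega(z,z').\]
If $p$ and $g$ are absolutely continuous and $g$ vanishes at the endpoints of $I$, integration by parts gives $\int_I\omega(p,g')=\int_I\omega(g,p')$. Therefore
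\begin{equation}\label{expand}
A_I(p+g)=A_I(p)+2\int_I\omega(g,p')+A_I(g).
\end{equation}

The first lemma corrects the height.

\begin{lemma}\label{loop}
Let $p\colon[0,1]\to\mathbb{C}^n$ be $C^1$, let $I=(a,b)\subset[0,1]$ and let $d\in\mathbb{R}$. Then there is a smooth map $g\colon[0,1]\to\mathbb{C}^n$, compactly supported in $I$, such that
\[A_I(p+g)=A_I(p)+d\qquad\mbox{and}\qquad\|g'\|_\infty\leq C\frac{\sqrt{|d|}}{|I|},\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix once and for all a smooth function $\rho\colon\mathbb{R}\to\mathbb{R}$, compactly supported in $(0,1)$, with $\int\rho^2=1/2$. Write $d=\sigma|d|$ with $\sigma=\pm1$, and for $\theta\in[0,\pi]$ define
\[\varphi(s)=(\rho(s)e^{-i\sigma s},0,\ldots,0),\qquad
g_\theta(t)=e^{i\theta}\sqrt{|d|}\;\varphi\Big(\frac{t-a}{|I|}\Big).\]
Every $g_\theta$ satisfies the derivative bound with $C=\|\rho\|_\infty+\|\rho'\|_\infty$. Since $\omega(\varphi,\varphi')=2\sigma\rho^2$, we have $A_I(g_\theta)=d$ for every $\theta$. Since $g_\pi=-g_0$, the continuous function $\theta\mapsto\int_I\omega(g_\theta,p')$ has a zero in $[0,\pi]$. By \eqref{expand}, the corresponding $g_\theta$ is the required map.
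\end{proof}

Suppose $K\subset[0,1]$ is compact and contains $0$ and $1$. The components $I_1,I_2,\ldots$ of $[0,1]\setminus K$ are open intervals, which we call the \emph{gaps} of $K$. They satisfy $|I_j|\to0$. Here and below, statements about $j\to\infty$ are vacuous if there are only finitely many gaps. We will use each of the following observations twice.
\begin{itemize}
\item[(A)] If continuous maps $w_j$ on $[0,1]$ vanish off $I_j$ and $\|w_j\|_\infty\to0$, then $\sum_jw_j$ converges uniformly. This holds because the gaps are disjoint.
\item[(B)] Let $F,G$ be absolutely continuous on $[0,1]$ with $F(0)=G(0)$. If $F'=G'$ almost everywhere on $K$ and $\int_{I_j}F'=\int_{I_j}G'$ for all $j$, then $F=G$ on $K$. This holds because, for $t\in K$, the set $[0,t]\setminus K$ is a union of whole gaps.
\end{itemize}

The second lemma is the classical Euclidean approximation, with a record of the error in each gap.

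\begin{lemma}\label{euclidean}
Let $z\colon[0,1]\to\mathbb{C}^n$ be absolutely continuous and let $\varepsilon>0$. Then there are a compact set $K\subset[0,1]$, with $0,1\in K$ and $|[0,1]\setminus K|<\varepsilon$, and a $C^1$ curve $p\colon[0,1]\to\mathbb{C}^n$ such that:
\begin{itemize}
\item $p=z$ on $K$, and $p'=z'$ almost everywhere on $K$.
\item The gaps of $K$ satisfy $\int_{I_j}|z'-p'|=o(|I_j|)$ as $j\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lusin's theorem there is a continuous $v\colon[0,1]\to\mathbb{C}^n$ such that $E=\{z'=v\}$ has measure greater than $1-\varepsilon$. Let $f=|z'-v|$, extended by $0$ outside $[0,1]$. By Lebesgue's theorem the averages $f_k(t)=2^k\int_t^{t+2^{-k}}f$ tend to $0$ almost everywhere on $E$. By Egorov's theorem they do so uniformly on a compact set $K_0\subset E$ with $|K_0|>1-\varepsilon$. Let $K=K_0\cup\{0,1\}$.

For each gap $I_j=(a_j,b_j)$ choose the integer $k_j$ with $|I_j|\leq2^{-k_j}<2|I_j|$. Then $k_j\to\infty$, and $a_j\in K_0$ for all but at most one $j$. Hence
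\begin{equation}\label{small}
\int_{I_j}|z'-v|\leq2|I_j|\,f_{k_j}(a_j)=o(|I_j|).
\end{equation}
Let $\tau_j$ be the tent function with base $I_j$ and height $2/|I_j|$, so that $\int\tau_j=1$, and let $w_j=\tau_j\int_{I_j}(z'-v)$. Then $\|w_j\|_\infty\to0$ by \eqref{small}, so (A) shows that
\[p(t)=z(0)+\int_0^t\Big(v+\sum_jw_j\Big)\]
is $C^1$. We have $p'=v=z'$ on $K_0$ and $\int_{I_j}p'=\int_{I_j}z'$ for all $j$, so $p=z$ on $K$ by (B). Finally, $\int_{I_j}|z'-p'|\leq2\int_{I_j}|z'-v|=o(|I_j|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heisenberg}]
Write $\gamma=(z,h)$, take $K$ and $p$ from Lemma \ref{euclidean}, and set
\[e_j=\int_{I_j}|z'-p'|,\qquad d_j=A_{I_j}(z)-A_{I_j}(p).\]
Since $z-p$ vanishes at the endpoints of $I_j$, we have $|z-p|\leq e_j$ on $I_j$, and \eqref{expand} with $g=z-p$ gives
\[|d_j|\leq4\|p'\|_\infty|I_j|\,e_j+2e_j^2=o(|I_j|^2).\]
Lemma \ref{loop} now provides smooth maps $g_j$, compactly supported in $I_j$, with
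\[A_{I_j}(p+g_j)=A_{I_j}(z)\qquad\mbox{and}\qquad\|g_j\|_\infty\leq\|g_j'\|_\infty\to0.\]
By (A), both $\sum_jg_j$ and $\sum_jg_j'$ converge uniformly. Hence
\[Z=p+\sum_jg_j,\qquad H(t)=h(0)+\int_0^t\omega(Z,Z')\]
define a $C^1$ horizontal curve $\Gamma=(Z,H)$.

Every $g_j$ and $g_j'$ vanishes on $K$. Thus $Z=z$ on $K$, and almost everywhere on $K$ we have $Z'=z'$ and $H'=\omega(z,z')=h'$. In each gap,
\[\int_{I_j}H'=A_{I_j}(p+g_j)=A_{I_j}(z)=\int_{I_j}h',\]
so $H=h$ on $K$ by (B). Therefore $\Gamma=\gamma$ and $\Gamma'=\gamma'$ almost everywhere on $K$. Since $|[0,1]\setminus K|<\varepsilon$, the theorem follows.
\end{proof}

\begin{remark}
A small change gives the theorem of \cite{LS16} for all Carnot groups of step 2. In exponential coordinates such a group is $\mathbb{R}^m\times\mathbb{R}^q$, and horizontal curves solve $h'=\omega(z,z')$ for an antisymmetric bilinear map $\omega\colon\mathbb{R}^m\times\mathbb{R}^m\to\mathbb{R}^q$ whose values span $\mathbb{R}^q$. Apart from constants, only Lemma \ref{loop} is affected. We replace the rotation by a dimension count, similar to the one in \cite[Lemma 3.4]{Bes26}.

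Fix a basis of $\mathbb{R}^q$ consisting of vectors of the form $\omega(\xi,\eta)$. Since $p$ is arbitrary, the components of $d$ in this basis can be corrected one after another. Swapping $\xi$ and $\eta$ if necessary, we may therefore assume $d=\lambda\omega(\xi,\eta)$ with $\lambda\geq0$. Fix smooth functions $\varphi_l(s)=\rho_l(s)e^{is}$, $0\leq l\leq m$, where the $\rho_l$ are real, have disjoint compact supports in $(0,1)$, and satisfy $\int\rho_l^2=1$. For $c\in\mathbb{C}^{m+1}$ let $\psi(t)=\sum_lc_l\varphi_l((t-a)/|I|)$. The $m$ homogeneous linear equations $\int_I\psi p_k'=0$, $1\leq k\leq m$, have a solution with $|c|^2=\lambda$. For $g=(\re\psi)\xi+(\im\psi)\eta$, the cross term in \eqref{expand} then vanishes and
\[A_I(g)=\omega(\xi,\eta)\int_I\im(\overline{\psi}\psi')=d,\qquad\|g'\|_\infty\leq C\sqrt{\lambda}/|I|,\]
with $C$ independent of $p$, $I$ and $\lambda$.
\end{remark}

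\section{An Explicit Curve Without Approximation in the Engel Group}

We again use the coordinates of \cite{Spe16}. The group law will not be needed.

\begin{definition}
The Engel group $\mathbb{E}$ is the Carnot group of step 3 represented on $\mathbb{R}^4$ by the horizontal vector fields
\[X_1=\partial_1,\qquad X_2=\partial_2+x_1\partial_3+\frac{x_1^2}{2}\partial_4.\]
Thus an absolutely continuous curve $\gamma$ in $\mathbb{E}$ is horizontal exactly when
\begin{equation}\label{engelhorizontal}
\gamma_3'=\gamma_1\gamma_2'\quad\mbox{and}\quad\gamma_4'=\tfrac12\gamma_1^2\gamma_2'\quad\mbox{almost everywhere.}
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 3.2]{Spe16}}]\label{engel}
For every $\varepsilon>0$ there is a Lipschitz horizontal curve $\gamma\colon[0,1]\to\mathbb{E}$ such that every $C^1$ horizontal curve $\Gamma\colon[0,1]\to\mathbb{E}$ satisfies
\[|\{t\in[0,1]:\Gamma(t)=\gamma(t)\}|<\varepsilon.\]
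\end{theorem}

\begin{proof}
Take a nonempty compact set $K\subset[0,1]$ with empty interior and $|[0,1]\setminus K|<\varepsilon$, for instance a fat Cantor set. Let $r(t)=\operatorname{dist}(t,K)$, and let $u=1$ on $K$ and $u=-1$ elsewhere. Define
\begin{equation}\label{example}
\gamma(t)=\Big(r(t),\ \int_0^tu,\ -\int_0^tr,\ -\frac12\int_0^tr^2\Big).
\end{equation}
This curve is Lipschitz, and it satisfies \eqref{engelhorizontal} because $ru=-r$. Since $r>0$ on a dense open subset of $[0,1]$, the coordinate $\gamma_4$ is strictly decreasing.

Let $\Gamma$ be a $C^1$ horizontal curve and let $E=\{\Gamma=\gamma\}$. We claim that every $t\in E$ with $\gamma_2'(t)=1$ is isolated in $E$. If not, difference quotients along $E$ give $\Gamma_2'(t)=1$, so $\Gamma_2'>0$ on an interval $J$ which is a neighbourhood of $t$ in $[0,1]$. By \eqref{engelhorizontal}, $\Gamma_4$ is nondecreasing on $J$. Then $\Gamma_4-\gamma_4$ is strictly increasing on $J$, so $E\cap J=\{t\}$, a contradiction.

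The set $E$ has at most countably many isolated points, while $\gamma_2'=1$ almost everywhere on $K$. Hence $|E\cap K|=0$ and $|E|\leq|[0,1]\setminus K|<\varepsilon$.
\end{proof}

\end{document}
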